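\documentclass[10pt]{article}
\usepackage[left=3cm,right=3cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf A Short Proof of the Low Mach Number Limit for\\ Non-isentropic Ideal MHD with a Perfectly Conducting Wall}
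\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ju, Wang and Zhang proved uniform estimates and the low Mach number limit for non-isentropic ideal magnetohydrodynamics (MHD) in a half-space, with a perfectly conducting wall and general initial data. We give a short proof of both theorems. The uniform bound is reduced to the basic energy identity for two symmetric systems. This is possible because the top-order commutator lies in the range of the singular operator, up to bounded terms. For the limit, we freeze the acoustic operator on short time intervals and apply Wiener's theorem. No wave-packet transform or microlocal defect measure is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a compressible, inviscid, perfectly conducting fluid in $\Om=\{x\in\R^d:x_d>0\}$, $d=2,3$, bounded by the wall $\Sigma=\{x_d=0\}$. Let $\eps\in(0,1]$ be the Mach number and write the pressure as $1+\eps q$. With $D_t=\p_t+u\cdot\nab$, the velocity $u$, the magnetic field $B$ and the entropy $S$ obey
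\begin{equation}\label{mhd}
\begin{cases}
aD_tq+\eps^{-1}\dv u=0&\text{in }\Om,\\
\rho D_tu+\eps^{-1}\nab q=(\curl B)\times B&\text{in }\Om,\\
D_tB=B\cdot\nab u-B\dv u,\quad \dv B=0&\text{in }\Om,\\
D_tS=0&\text{in }\Om,\\
u_d=B_d=0&\text{on }\Sigma.
\end{cases}
\end{equation}
The density $\rho=\rho(\eps q,S)$ and its logarithmic derivative $a=a(\eps q,S)$ with respect to the pressure are smooth and positive on an open set $\mathcal O\subset\R^2$. We fix a compact rectangle $K$ with $0\in K\subset\mathcal O$. Initial data $(q_0,u_0,B_0,S_0)\in H^8(\Om)$ are called \emph{admissible} if $(\eps q_0,S_0)$ takes values in $K$, $\dv B_0=0$, and the compatibility conditions hold up to order seven:
\[
B_{0d}=0,\qquad \p_t^ju_d|_{t=0}=0\quad(0\le j\le7)\qquad\text{on }\Sigma .
\]

In terms of the total pressure $Q=q+\eps|B|^2/2$ and $U=(Q,u,B)$, the evolution equations for $q,u,B$ take the usual symmetric form
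\begin{equation}\label{sym}
\cA D_tU+\eps^{-1}LU=0 .
\end{equation}
Here, for $V=(r,v,\beta)$, the symmetric matrix $\cA$ and the operator $L$ are given by
\[
\cA V\cdot V=a(r-\eps B\cdot\beta)^2+\rho|v|^2+|\beta|^2,\qquad
LV=(\dv v,\ \nab r-\eps B\cdot\nab\beta,\ -\eps B\cdot\nab v).
\]

\subsection{Earlier results}

The incompressible limit of the Euler equations with well-prepared data goes back to Klainerman--Majda \cite{KM} and, for non-isentropic flows with a boundary, to Schochet \cite{Sch}. Non-isentropic flows with general data were treated by M\'etivier--Schochet \cite{MS} in $\R^d$ and by Alazard \cite{Ala} in domains. Jiang--Ju--Li \cite{JJL} obtained the corresponding result for MHD in the whole space.

At a perfectly conducting wall the linearized MHD equations lose normal derivatives \cite{OS}. Local solutions were therefore constructed in Chen's anisotropic spaces \cite{Chen}, by Yanagisawa--Matsumura \cite{YM} and Secchi \cite{Se95,Se96}. The low Mach number limit was proved by Wang--Zhang \cite{WZ} for well-prepared data and by Secchi \cite{Se24} for isentropic flows. The non-isentropic case with general data is due to Ju--Wang--Zhang \cite{JWZ}, and we know of no other proof of it. Our purpose is to simplify their proof. Section \ref{strategy} says which ideas are borrowed and which steps are replaced.

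\subsection{Anisotropic norms}

Put
\[
\TT=\eps D_t,\qquad X=\rho^{-1}B\cdot\nab,\qquad \nm{f}_m=\sum_{j+2s\le m}\|\TT^jf\|_s ,
\]
where $\|\cdot\|_s$ is the norm of $H^s(\Om)$. Thus $\TT$ has weight one and a spatial derivative has weight two.

The spaces of the local theory are needed only in the appendix. Let $\omega=x_d/(1+x_d)$, and let $Z$ denote any of $\p_t,\p_1,\dots,\p_{d-1},\omega\p_d$. We write $\p_*^\alpha$ for a product of fields $Z$, each of weight one, and derivatives $\p_d$, each of weight two. Its total weight is $\wt\alpha$, and $\|f\|_{m,*}=\sum_{\wt\alpha\le m}\|\p_*^\alpha f\|_0$. We say that $f\in\mathcal C_T(H_*^m)$ if all these derivatives belong to $C([0,T];L^2)$.

\subsection{Main results}

The energy of \cite{JWZ} is
\begin{equation}\label{energy}
E(t)=\sum_{l=0}^4\sum_{k=0}^{4-l}\big\|(\eps D_t)^{k+2l}(q,u,B,S,\rho^{-1}B\cdot\nab S)\big\|_{4-k-l}^2 .
\end{equation}

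\begin{thm}[\textbf{Uniform estimate}]\label{thm1}
For every $M>0$ there is $T>0$, independent of $\eps\in(0,1]$, with the following property. For admissible data with $E(0)\le M$, the solution of \eqref{mhd} exists in $\mathcal C_T(H_*^8)$ and
\[
\sup_{0\le t\le T}E(t)\le P(E(0)).
\]
The polynomial $P$ depends only on $K$ and the equation of state, and $T$ depends only on these and $M$.
\end{thm}

\begin{rmk}[The standing assumptions]
The set $K$ quantifies the non-degeneracy of the equation of state assumed in \cite{JWZ}. If $\mathcal O=\R^2$, the bound $E(0)\le M$ provides such a set. The restriction $\eps\le1$, implicit in \cite{JWZ}, can be replaced by any fixed upper bound.
\end{rmk}

The limit system is
\begin{equation}\label{imhd}
\begin{cases}
\varrho(\p_t+u^0\cdot\nab)u^0-B^0\cdot\nab B^0+\nab(\pi+\tfrac12|B^0|^2)=0,\qquad \varrho=\rho(0,S^0),\\
(\p_t+u^0\cdot\nab)B^0=B^0\cdot\nab u^0,\qquad (\p_t+u^0\cdot\nab)S^0=0,\\
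\dv u^0=\dv B^0=0,\qquad u^0_d|_\Sigma=B^0_d|_\Sigma=0 .
\end{cases}
\end{equation}
In particular, $\varrho$ is transported by $u^0$.

\begin{thm}[\textbf{Low Mach number limit}]\label{thm2}
Consider admissible data with $E(0)\le M$ such that $(u_0,B_0,S_0)\to(u_0^0,B_0^0,S_0^0)$ in $H^4(\Om)$ as $\eps\to0$. Assume that, for some $N_0,\sigma>0$ independent of $\eps$,
\begin{equation}\label{decay}
|S_0(x)|+|\nab S_0(x)|\le N_0|x|^{-1-\sigma}\qquad\text{for }|x|\ge1 .
\end{equation}
Then $(q,u,B,S)\to(0,u^0,B^0,S^0)$ weakly-$*$ in $L^\infty(0,T;H^4)$ and strongly in $L^2(0,T;H^{4-\delta}_{\rm loc})$ for every $\delta>0$. The limit is the unique solution of \eqref{imhd} with
\[
(u^0,B^0,S^0)\in C([0,T];H^4),\qquad \nab\pi\in C([0,T];H^3)
\]
and initial value $(w_0,B_0^0,S_0^0)$. The field $w_0\in H^4$ is determined by
\begin{equation}\label{w0}
\dv w_0=0,\qquad w_{0d}|_\Sigma=0,\qquad \curl\big(\rho(0,S_0^0)(w_0-u_0^0)\big)=0 .
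\end{equation}
\end{thm}

\begin{rmk}[Comparison of the statements]
These theorems contain Theorems 1.1 and 1.2 of \cite{JWZ}, where it is assumed in addition that $S_0\in H^9$ and $|\nab S_0|\le N_0|x|^{-2-\sigma}$.
\end{rmk}

\subsection{Plan of the paper}

Section \ref{strategy} describes the method. Theorem \ref{thm1} is proved in Section \ref{uniform} and Theorem \ref{thm2} in Section \ref{limit}. As in \cite{JWZ}, the local theory for fixed $\eps$ is quoted from Secchi. The appendix checks that our computations apply to his solutions and that these solutions last until time $T$. These two points are left implicit in \cite{JWZ}, and a reader who wants only the a priori estimate can skip them.

\subsection*{Notation}
\begin{itemize}
\item $P$ is a polynomial with non-negative coefficients, independent of $\eps$, which may change from line to line.
\item $\nab u$ is the matrix with entry $\p_iu_k$ in row $i$ and column $k$. Repeated indices are summed.
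\item $H^s_{\rm loc}$ refers to bounded subsets of $\Om$, and $\wt x=(1+|x|^2)^{1/2}$ for a point or a real number $x$.
\item If $d=2$, curls and cross products are computed by regarding planar fields as fields in $\R^3$.
\end{itemize}

\section{Difficulties and strategies}\label{strategy}

\subsection{The eighth material derivative}
The commutator of $\TT^8$ with $L$ contains $\nab\TT^7U$, which $E$ does not control. In \cite{JWZ} some of these terms are removed by good unknowns for $Q$ and $u$, following \cite{Ali,LZ}. The others are integrated by parts along $B$ and in time. We show that \emph{all} of them together equal $Lh$, up to bounded terms, for a vector $h$ such that $h$ and $\TT h$ are bounded. Then $\TT^8U-\eps h$ solves the linear system with a bounded source. The first two components of $h$ are the corrections used in \cite{JWZ}. The third, a correction of the magnetic field, replaces the integrations by parts.

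\subsection{Normal derivatives}
We borrow three observations. One should estimate $\curl(\rho(0,S)u)$ rather than $\curl u$ \cite{MS}. The Lorentz force converts a normal derivative into $\TT^2$ \cite{WZ}. The quantity $XS$ is transported \cite{JWZ}. We apply them to the undifferentiated equations, and obtain a single symmetric system for the vorticity and the current. This replaces the order-by-order curl estimates of \cite{JWZ}. In the norms $\nm\cdot_m$ the divergence is a term of lower weight, so one induction on $m$ replaces their reduction scheme.

\subsection{Acoustic waves}
The acoustic operator depends on time through $S$. This is the reason for the wave packets and operator-valued defect measures in \cite{MS,Ala,JWZ}. However, on a time interval of length $\eps\ell$ with $\ell$ fixed, the operator is constant in the limit $\eps\to0$. We apply Wiener's theorem on each such interval and let $\ell\to\infty$ afterwards. For acoustic operators independent of time, the closely related RAGE theorem is a familiar tool; see for instance \cite{FGN}. We also include a direct proof of the absence of eigenvalues, a result of Kato's type \cite{Kato}, using a weighted virial identity in the manner of Froese--Herbst \cite{FH}.

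\section{Uniform energy estimates}\label{uniform}

Fix a compact rectangle $K_1\subset\mathcal O$ containing $K$ in its interior. We work on a time interval on which the solution exists and $(\eps q,S)\in K_1$. The continuity and induction equations give $D_t\rho=-\rho\dv u$ and $D_t(B/\rho)=Xu$. Hence
\begin{equation}\label{DX}
[D_t,X]=\big(D_t(B/\rho)-Xu\big)\cdot\nab=0,\qquad D_t(XS)=0 .
\end{equation}
Define
\[
\NN=\nm U_8+\|S\|_4+\|XS\|_4,\qquad \Lambda=\nm{\eps U}_7+\|S\|_4 .
\]
The letters $\PP$ and $\GG$ stand for any bounds of the form
\[
\PP=P(\NN(t)),\qquad \GG=P\Big(\NN(0)+\int_0^tP(\NN(\tau))\dd\tau\Big).
\]
We write $O(1)$ for a term whose $L^2$ norm is at most $\PP$. Our goal is the inequality $\NN\le\GG$.

\subsection{Products and commutators}

A \emph{coefficient} is a polynomial in $\eps B$ whose coefficients are smooth functions of $(\eps q,S)$. Examples are $\rho^{\pm1}$, $a$ and the entries of $\cA$. The value of a coefficient $G$ at the zero state is denoted by $G_\infty$.

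\begin{lem}\label{prod}
(a) If $k\le\min(m,n)$ and $m+n\ge k+5$, then $\nm{fg}_k\lesssim\nm f_m\nm g_n$.

(b) A coefficient $G$ satisfies $\nm{G-G_\infty}_7\le P(\Lambda)$ and $\nm{G-G_\infty}_8+\nm{D_tG}_7\le\PP$. Moreover,
\begin{equation}\label{comG}
\|[\TT^j,G]D_tf\|_s\le\PP\nm f_{j+2s}\qquad(j+2s\le8).
\end{equation}
\end{lem}

\begin{proof}
(a) Leibniz' rule produces terms $\p^\alpha\TT^if\;\p^\beta\TT^jg$ with $i+j+2|\alpha|+2|\beta|\le k$. The two factors are controlled in $H^{s_1}$ and $H^{s_2}$, where
\[
s_1=\lfloor(m-i)/2\rfloor-|\alpha|\ge0,\qquad s_2=\lfloor(n-j)/2\rfloor-|\beta|\ge0 .
\]
The integer $s_1+s_2$ is at least $(m+n-k-2)/2\ge3/2$. So one of the inclusions $H^2\cdot L^2\subset L^2$, $H^1\cdot H^1\subset L^2$ applies.

(b) Let $f=(\eps q,S)$, let $F$ be smooth with $F(0)=0$, and let $m\in\{7,8\}$. We have
\[
\nm{F(f)}_k\lesssim\|F(f)\|_{\lfloor k/2\rfloor}+\nm{F'(f)\TT f}_{k-1}.
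\]
Moser's inequality, (a) and induction on $k\le m$ give $\nm{F(f)}_m\le P(\nm f_m)$. This proves the bounds on $G-G_\infty$. Since $D_tS=0$, the function $D_tG$ is a linear combination of $\TT q$ and $\TT B$ with coefficients as multipliers, so $\nm{D_tG}_7\le\PP$. Finally,
\[
[\TT^j,G]D_tf=\sum_{i=1}^j\binom ji(\TT^{i-1}D_tG)\,\TT^{j-i+1}f,
\]
and (a) applies with $(k,m,n)=(2s,\,8-i,\,2s+i-1)$.
\end{proof}

For each $j\le8$, the sum \eqref{energy} contains $\|\TT^j\cdot\|_s$ with $s=\lfloor(8-j)/2\rfloor$, and no larger $s$. By \eqref{DX} and Lemma \ref{prod}(a),
\begin{equation}\label{equiv}
\NN\le P(E),\qquad E\le P(\NN).
\end{equation}

\begin{lem}\label{comm}
(a) If $j+2s+2\le m\le8$, then
\[
\|[\nab,\TT^j]f\|_s\le P(\Lambda)\nm f_{m-1},\qquad \nm{\nab f}_{m-2}\le P(\Lambda)\nm f_m .
\]
(b) If $j\le7$, then $\|[\nab,\TT^j]f\|_0\le\eps\PP\nm f_{j+1}$.

(c) If $\nm f_8\le\PP$, then
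\[
\eps^{-1}[\nab,\TT^8]f=8(\nab u)\nab\TT^7f+(\nab\TT^7u)\nab f+O(1).
\]
\end{lem}

\begin{proof}
Since $[\nab,\TT]=\eps(\nab u)\nab$, we have
\begin{equation}\label{expand}
[\nab,\TT^j]f=\sum_{i=0}^{j-1}\TT^i\big(\eps(\nab u)\nab\TT^{j-1-i}f\big).
\end{equation}

(a) The second inequality follows from the first, which we prove by induction on $j$. Let $\nm\cdot'_k$ be the part of $\nm\cdot_k$ with fewer than $j$ factors $\TT$. Lemma \ref{prod}(a) holds for these norms, with the same proof. The induction hypothesis gives $\nm{\nab g}'_{k-2}\le P(\Lambda)\nm g_k$ for $k\le8$. Since $i+2s\le5$, the $H^s$ norm of the $i$-th term of \eqref{expand} is at most
\[
C\nm{\nab(\eps u)}'_5\,\nm{\nab\TT^{j-1-i}f}'_{i+2s}\le P(\Lambda)\nm f_{j+2s+1}.
\]

(b) Here $i\le6$, and the $i$-th term is bounded in $L^2$ by $C\eps\nm{\nab u}_6\nm{\nab\TT^{j-1-i}f}_i$. Now use (a).

(c) Leibniz' rule expands $\eps^{-1}[\nab,\TT^8]f$ into terms $(\TT^k\nab u)\,\TT^{i-k}\nab\TT^{7-i}f$ with $0\le k\le i\le7$. For $1\le k\le6$ the two factors are bounded in $\nm\cdot_{6-k}$ and $\nm\cdot_{k-1}$, so their product is $O(1)$. By (b), each of the eight terms with $k=0$ equals $(\nab u)\nab\TT^7f+O(1)$, and the single term with $k=7$ equals $(\nab\TT^7u)\nab f+O(1)$.
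\end{proof}

\subsection{Two linear systems and the entropy}

Let $N\ge c>0$ be a symmetric matrix of coefficients, and let $\JJ$ be a constant symmetric matrix. We shall meet the systems
\begin{align}
ND_t\Theta-\JJ X\Theta&=F,\label{lin1}\\
\cA D_tV+\eps^{-1}LV&=F,\qquad V=(r,v,\beta),\quad v_d|_\Sigma=0 .\label{lin2}
\end{align}
The first needs no boundary condition, because $D_t$ and $X$ are tangent to $\Sigma$.

\begin{lem}\label{linear}
(a) If \eqref{lin1} holds and $\|\Theta\|_s+\|F\|_s\le\PP$ for some $0\le s\le4$, then $\|\Theta\|_s\le\GG$.

(b) We have $\Lambda+\|XS\|_4\le\GG$.

(c) If \eqref{lin2} holds and $V,F=O(1)$, then $\|V\|_0\le\GG$.
\end{lem}

\begin{proof}
(a) Integration by parts gives
\begin{equation}\label{id1}
\frac{\dd}{\dd t}\int_\Om N\Theta\cdot\Theta=\int_\Om\big(D_tN+N\dv u-\JJ\dv(B/\rho)\big)\Theta\cdot\Theta+2F\cdot\Theta\le\PP ,
\end{equation}
which settles $s=0$. For $s\ge1$ the equation gives $\|D_t\Theta\|_{s-1}\le\PP$. The standard estimate $\|[\p^\alpha,g]f\|_0\lesssim\|\nab g\|_3\|f\|_{s-1}$, $|\alpha|\le s$, then shows that $\p^\alpha\Theta$ solves \eqref{lin1} with source $O(1)$.

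(b) Apply (a) with $N=I$ and $\JJ=0$ to $S$, to $XS$, and to $\eps\TT^jU$ with $j+2s\le7$. In the last case the source is $\TT^{j+1}U$.

(c) We have $\int_\Om LV\cdot V=0$, because $\dv B=0$ and $B_d=v_d=0$ on $\Sigma$. Hence
\begin{equation}\label{id2}
\frac{\dd}{\dd t}\int_\Om\cA V\cdot V=\int_\Om(D_t\cA+\cA\dv u)V\cdot V+2F\cdot V\le\PP .
\end{equation}
It remains to note that $|V|^2\le P(\Lambda)\,\cA V\cdot V$ and to use (b).
\end{proof}

\subsection{Tangential estimates}

\begin{prop}\label{tang}
For $0\le j\le8$ we have $\|\TT^jU\|_0\le\GG$.
\end{prop}

\begin{proof}
We apply $\TT^j$ to \eqref{sym}. By \eqref{comG}, $\TT^j(\cA D_tU)=\cA D_t\TT^jU+O(1)$. For $f=u$ or $f=B$, expand $\TT^j(\rho Xf)$ by Leibniz' rule. A term $(\TT^k\rho)\TT^{j-k}Xf$ with $k\ge1$ and $j-k\le6$ is $O(1)$ by Lemma \ref{prod}, since $\nm{Xf}_6\le\PP$. Using \eqref{DX} and $\TT\rho=-\eps\rho\dv u$, we obtain
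\begin{equation}\label{mag}
\TT^j(B\cdot\nab f)=B\cdot\nab\TT^jf+O(1)+
\begin{cases}0,&j\le7,\\ -8\eps(\dv u)\,B\cdot\nab\TT^7f,&j=8.\end{cases}
\end{equation}
For $j\le7$, this and Lemma \ref{comm}(b) show that $\TT^jU$ solves \eqref{lin2} with source $O(1)$. The boundary condition holds because $\TT$ is tangential. So Lemma \ref{linear}(c) applies.

Let $j=8$. Put $\xi=\TT^7u$ and
\begin{equation}\label{h}
h=(h_1,h_2,h_3)=\Big(\xi\cdot\nab Q,\ \ 9\,\xi\cdot\nab u,\ \ 8\big((\dv u)I-\nab u\big)\TT^7B\Big).
\end{equation}
Since $\nab U$, $\nab^2U$ and $\TT\nab U$ are bounded in $L^\infty$ by $\PP$, we have $h,\TT h=O(1)$. We claim that
\begin{equation}\label{range}
\eps^{-1}[L,\TT^8]U=Lh+O(1).
\end{equation}
We shall use two consequences of the equations. Apply $\TT^7$ to $\eps Xu=\TT(B/\rho)$ and to $\nab Q=\eps B\cdot\nab B-\rho\TT u$. With \eqref{mag} and Lemma \ref{comm}(b), this gives
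\begin{equation}\label{two}
\eps B\cdot\nab\xi=O(1),\qquad \nab\TT^7Q=\eps B\cdot\nab\TT^7B+O(1).
\end{equation}
By Lemma \ref{comm}(c) and \eqref{mag}, the three components of the left side of \eqref{range} are, modulo $O(1)$,
\begin{align*}
&9\,\p_iu_k\,\p_k\xi_i&&=\dv h_2+O(1),\\
&(\nab\xi)\nab Q+8(\nab u)\nab\TT^7Q-8\eps(\dv u)B\cdot\nab\TT^7B&&=\nab h_1-\eps B\cdot\nab h_3+O(1),\\
&{-8}\eps(\dv u)B\cdot\nab\xi&&=-\eps B\cdot\nab h_2+O(1).
\end{align*}
The second line uses the second relation in \eqref{two}. In the third line both sides are $O(1)$, by the first relation. This proves \eqref{range}.

Consequently $V=\TT^8U-\eps h$ satisfies
\[
\cA D_tV+\eps^{-1}LV=-\cA\TT h+O(1)=O(1).
\]
On $\Sigma$ the field $\xi\cdot\nab$ is tangential, so $v_d=\TT^8u_d-9\eps\,\xi\cdot\nab u_d=0$ there. Lemma \ref{linear}(c) gives $\|V\|_0\le\GG$. Lemma \ref{linear}(a) gives $\|\eps h\|_0\le\GG$, because $D_t(\eps h)=\TT h$.
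\end{proof}

\subsection{Vorticity and current}

Let $\rho_0=\rho(0,S)$, so that $D_t\rho_0=0$, and set
\[
\zeta=\rho_0^{-1}\curl(\rho_0u)=\curl u+\nab\log\rho_0\times u,\qquad J=\curl B .
\]

\begin{prop}\label{vort}
We have $\nm{(\zeta,J)}_6\le\GG$.
\end{prop}

\begin{proof}
Write $f\equiv g$ if $\nm{f-g}_6\le\PP$. By Lemmas \ref{prod} and \ref{comm}(a), the functions $U$, $\nab U$, $\TT U$, $\TT^2U$, $\nab S$, $XS$ and $\nab XS$ are all $\equiv0$. This class is closed under products and under multiplication by coefficients. In particular $[\nab,D_t]f\equiv[\nab,X]f\equiv0$ whenever $\nab f\equiv0$.

Write $\rho_0/\rho=1+\eps qg$, where $g$ is a coefficient. The momentum equation becomes
\[
D_t(\rho_0u)=\rho_0XB-\eps^{-1}\nab Q-qg\nab Q .
\]
Taking the curl and dividing by $\rho_0$, we find $D_t\zeta\equiv XJ$.

The curl of the induction equation $D_tB=\rho Xu+aB\,\TT q$ is
\[
D_tJ\equiv\rho X\curl u+a\nab\TT q\times B .
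\]
Here $X\curl u\equiv X\zeta$, because $X\nab\log\rho_0\equiv\nab X\log\rho_0\equiv0$. Also $\nab q=-\rho\TT u+\eps J\times B$ gives
\[
\nab\TT q\equiv\TT\nab q\equiv\eps^2D_tJ\times B .
\]
Altogether,
\begin{equation}\label{curlsys}
D_t\zeta-XJ\equiv0,\qquad \rho^{-1}\Big(I+\eps^2a\big(|B|^2I-B\otimes B\big)\Big)D_tJ-X\zeta\equiv0 .
\end{equation}
This is \eqref{lin1} for $\Theta=(\zeta,J)$, with $\nm\Theta_6+\nm F_6\le\PP$. Let $j+2s\le6$. By \eqref{DX} and \eqref{comG}, $\TT^j\Theta$ solves the same system with a source bounded by $\PP$ in $H^s$. Lemma \ref{linear}(a) completes the proof.
\end{proof}

\subsection{Closing the estimates}

We use the classical div-curl inequality
\begin{equation}\label{hodge}
\|w\|_s\lesssim\|w\|_0+\|\dv w\|_{s-1}+\|\curl w\|_{s-1}\qquad(s\ge1,\ w_d|_\Sigma=0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show by induction that $\nm U_m\le\GG$ for $m\le8$. For $m\le1$ this is Proposition \ref{tang}. Let $m\ge2$, assume $\nm U_{m-1}\le\GG$, and recall that $P(\Lambda)\le\GG$.

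Apply \eqref{hodge} to $\TT^ju$ and $\TT^jB$, and commute by Lemma \ref{comm}(a). Together with Proposition \ref{tang}, this yields
\begin{align*}
\nm{(u,B)}_m&\le\GG+C\nm{(\dv u,\curl u,J)}_{m-2},\\
\nm Q_m&\le\GG+C\nm{\nab Q}_{m-2}.
\end{align*}
Now
\[
\dv u=-a(\TT Q-\eps B\cdot\TT B),\qquad \curl u=\zeta-\nab\log\rho_0\times u .
\]
By Lemmas \ref{prod} and \ref{comm}(a), both are bounded in $\nm\cdot_{m-2}$ by $P(\Lambda)\nm U_{m-1}+\nm\zeta_6$. So Proposition \ref{vort} gives $\nm{(u,B)}_m\le\GG$. Then $\nab Q=\eps B\cdot\nab B-\rho\TT u$ gives $\nm Q_m\le\GG$, and the induction is complete.

With Lemma \ref{linear}(b), we have proved that
\[
\NN(t)\le P_1\Big(\NN(0)+\int_0^tP_2(\NN(\tau))\dd\tau\Big)
\]
for fixed polynomials $P_1,P_2$. By \eqref{equiv} there is $R=R(M)$ with $P_1(\NN(0)+1)\le R$. Choose $T$ with $TP_2(R+1)\le1$. As long as $t\le T$ and $\NN\le R+1$ on $[0,t]$, we obtain
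\[
\NN(t)\le P_1(\NN(0)+1)\le R .
\]
On such an interval $|D_t(\eps q)|\le P(R)$ and $D_tS=0$. After decreasing $T$, the pair $(\eps q,S)$ therefore stays in the interior of $K_1$.

By continuity, these bounds hold for as long as $t\le T$ and the solution exists. By Theorem \ref{local} and Proposition \ref{cont}, it exists on all of $[0,T]$. Finally, \eqref{equiv} gives $E(t)\le P(E(0))$.
\end{proof}

\section{Passage to the incompressible limit}\label{limit}

We argue along an arbitrary sequence $\eps\to0$ and extract subsequences freely. Uniqueness of the limit will remove the subsequences at the end. Let $Y=(q,u)$. By Theorem \ref{thm1}, $(Y,B,S)$ is bounded in $L^\infty(0,T;H^4)$, and $(\eps\p_tY,\p_tB,\p_tS)$ is bounded in $L^\infty(0,T;H^3)$. Put
\[
G(S)=\diag(a(0,S),\rho(0,S)I),\qquad L_0Y=(\dv u,\nab q).
\]
The equations imply
\begin{gather}
\eps G(S)\p_tY+L_0Y=O(\eps)\quad\text{in }L^\infty(0,T;L^2),\label{acoustic}\\
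D_t(\rho_0u)-B\cdot\nab B+\eps^{-1}\nab Q=(\rho_0-\rho)D_tu,\qquad |(\rho_0-\rho)D_tu|\le C|q| .\label{slow}
\end{gather}

\subsection{Compactness of the slow variables}

By the Arzel\`a--Ascoli theorem, $(B,S)\to(B^0,S^0)$ in $C([0,T];H^{4-\delta}_{\rm loc})$. The flow of $u$ is uniformly bi-Lipschitz and moves points by a bounded distance. So \eqref{decay} gives
\begin{equation}\label{decay2}
|S|+|\nab S|+|S^0|+|\nab S^0|\le C\wt x^{-1-\sigma}.
\end{equation}
In particular $S\to S^0$ uniformly on $[0,T]\times\Om$. Set $\varrho=\rho(0,S^0)$.

Let $\mathbb P$ be the orthogonal projection of $L^2$ onto $H_\sigma=\{\nab\psi:\psi\in H^1\}^\perp$. The space $H_\sigma$ consists of the divergence-free fields tangent to $\Sigma$, and the kernel of $\mathbb P$ consists of the curl-free fields. By \eqref{slow}, the functions $t\mapsto\mathbb P(\rho_0u)$ are bounded and uniformly Lipschitz in $L^2$. Hence they converge weakly, for every $t$, to a Lipschitz function $m(t)$.

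The operator $\mathbb P\varrho$ is coercive on $H_\sigma$, so we can \emph{define} $u^0$ by
\begin{equation}\label{defu}
u^0(t)\in H_\sigma,\qquad \mathbb P(\varrho u^0)(t)=m(t).
\end{equation}
Then $u^0$ is Lipschitz in time with values in $L^2$. Since $m(0)=\mathbb P(\rho(0,S_0^0)u_0^0)$, the field $u^0(0)$ is the unique solution $w_0\in L^2$ of \eqref{w0}.

\subsection{Decay of the acoustic variables}

\begin{lem}\label{kato}
If $f\in H^2(\R^d)$ is real and $|\Delta f+f|\le C\wt x^{-1-\sigma}(|f|+|\nab f|)$, then $f=0$.
\end{lem}

\begin{proof}
Let $r=|x|$. For a large parameter $\lambda$ put
\[
\gamma(r)=\lambda\wt r^{-3/2}\wt{\lambda^{-3}r}^{-1},\qquad \varphi(r)=\int_0^rs\gamma(s)\dd s,\qquad \mu=1+r^2\gamma^2 .
\]
The weight $\varphi$ and its derivatives are bounded, so $w=e^\varphi f\in H^2$. Let $Aw=x\cdot\nab w+\frac d2w$. Then
\[
g:=e^\varphi(\Delta f+f)=\Delta w+\mu w-2\gamma Aw-r\gamma'w,\qquad |g|\le C\wt r^{-1-\sigma}(|\nab w|^2+\mu w^2)^{1/2},
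\]
with $C$ independent of $\lambda$. Multiply by $\frac34w-Aw$ and integrate, using
\[
\int\Delta w\,Aw=-\int|\nab w|^2,\qquad \int\kappa\,wAw=-\tfrac12\int r\kappa'w^2\quad\text{for radial }\kappa .
\]
A cutoff at infinity justifies this, since $w\in H^2$ and $r^2\gamma$ is bounded. We get
\begin{equation}\label{virial}
\int\tfrac14|\nab w|^2+2\gamma|Aw|^2+\big(\tfrac34\mu+\tfrac12r\mu'-\tfrac12r(r\gamma')'\big)w^2=\int g\,(\tfrac34w-Aw).
\end{equation}
From $r\gamma'/\gamma\ge-\frac32-\lambda^{-3}r$ and $r^3\gamma^2\le\lambda^2$ we find $\frac12r\mu'\ge-\frac12\mu-\lambda^{-1}$. Since $\gamma\ge\lambda\wt r^{-5/2}$, we also have
\[
|r(r\gamma')'|\le Cr^2\wt r^{-2}\gamma\le C\mu\min(\gamma^{-1},\wt r^{-1})\le C\lambda^{-2/7}\mu .
\]
So for large $\lambda$ the left side of \eqref{virial} is at least $I/5$, where $I=\int|\nab w|^2+\mu w^2+\gamma|Aw|^2$.

On the right side, the region $r>R$ contributes at most $CR^{-\sigma}I$. Fix $R$ so that this is at most $I/10$. For $r\le R$ we have $\gamma\ge c_R\lambda$, and therefore
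\[
w^2+|Aw|^2\le C_R\lambda^{-1}\big(|\nab w|^2+\mu w^2+\gamma|Aw|^2\big).
\]
Indeed, $\mu\ge c_R^2\lambda$ if $r\ge\lambda^{-1/2}$, while $\frac d2|w|\le|Aw|+\lambda^{-1/2}|\nab w|$ if $r\le\lambda^{-1/2}$. Hence the region $r\le R$ contributes at most $C_R\lambda^{-1/2}I$. For large $\lambda$ this forces $I=0$.
\end{proof}

Wiener's theorem \cite[Theorem XI.114]{RS} says that a finite measure $\nu$ on $\R$ without atoms satisfies $\ell^{-1}\int_{-\ell}^\ell|\hat\nu(s)|^2\dd s\to0$ as $\ell\to\infty$.

\begin{prop}\label{disp}
If $\phi=(\phi_1,\nab\psi)$ with $\phi_1\in L^2$ and $\psi\in H^1$, then $\int_0^T|(Y(t),\phi)_{L^2}|^2\dd t\to0$.
\end{prop}

\begin{proof}
\textbf{Step 1: the frozen operator.} Fix $t\in[0,T)$ and let $G^0=G(S^0(t))$. Give $L^2$ the inner product $\wt{y,z}=(G^0y,z)_{L^2}$. The operator $\mathsf A=-(G^0)^{-1}L_0$, with domain
\[
\{(f,v)\in H^1\times L^2:\ \dv v\in L^2,\ v_d|_\Sigma=0\},
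\]
is skew-adjoint. Its kernel is $\{0\}\times H_\sigma$.

It has no other eigenvalue. Indeed, if $\mathsf A(f,v)=\mathrm i\tau(f,v)$ with $\tau\ne0$, then $f$ is a weak solution of the Neumann problem for
\[
\dv(\varrho^{-1}\nab f)+\tau^2a(0,S^0)f=0 .
\]
Extend $f$ and $S^0$ evenly across $\Sigma$. The extended $S^0$ is Lipschitz, and $\Delta f+\tau^2\varrho\,a(0,S^0)f=\nab\log\varrho\cdot\nab f$ in $\R^d$. Thus $f\in H^2(\R^d)$. By \eqref{decay2}, Lemma \ref{kato} applies to the real and imaginary parts of $f$ after a dilation. Hence $f=0$, and then $v=0$.

The vector $z=(G^0)^{-1}\phi$ is orthogonal to $\ker\mathsf A$, so its spectral measure has no atoms. By Wiener's theorem,
\[
\kappa(\ell)^2:=\ell^{-2}\int_0^\ell\!\!\int_0^\ell|\wt{e^{(s-s')\mathsf A}z,z}|^2\dd s\dd s'\longrightarrow0\qquad(\ell\to\infty).
\]
The number $\kappa(\ell)$ is the Hilbert--Schmidt norm of $y\mapsto\ell^{-1}\int_0^\ell\wt{y,e^{-s\mathsf A}z}e^{-s\mathsf A}z\dd s$. Therefore
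\begin{equation}\label{wiener}
\ell^{-1}\int_0^\ell|(e^{s\mathsf A}y,\phi)_{L^2}|^2\dd s\le\kappa(\ell)\wt{y,y}\qquad\text{for all }y\in L^2 .
\end{equation}

\textbf{Step 2: averaging over short intervals.} Fix $\ell$ and put $y_\eps(s)=Y(t+\eps s)$ for $0\le s\le\ell$. On this interval $G(S(t+\eps s))\to G^0$ uniformly, and $y_\eps'$ is bounded in $L^2$. So \eqref{acoustic} gives $y_\eps'=\mathsf Ay_\eps+o(1)$ in $L^2$, uniformly in $s$. By Duhamel's formula, $y_\eps(s)=e^{s\mathsf A}Y(t)+o(1)$. Now \eqref{wiener} shows that
\[
I_\ell(t):=\limsup_{\eps\to0}\ \ell^{-1}\int_0^\ell|(Y(t+\eps s),\phi)_{L^2}|^2\dd s\le C\kappa(\ell).
\]
Thus $I_\ell(t)\to0$ as $\ell\to\infty$ for each $t<T$, and $I_\ell$ is bounded uniformly in $t$ and $\ell$.

Extend $Y$ by zero for $t>T$. A time shift by at most $\eps\ell$ changes $\int_0^T|(Y,\phi)_{L^2}|^2\dd t$ by $O(\eps\ell)$. Averaging over these shifts and using Fatou's lemma for bounded functions, we obtain
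\[
\limsup_{\eps\to0}\int_0^T|(Y,\phi)_{L^2}|^2\dd t\le\int_0^TI_\ell(t)\dd t .
\]
The right side tends to zero as $\ell\to\infty$, by dominated convergence.
\end{proof}

\subsection{Convergence to the limit system}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{disp} to a countable dense set of its test functions $\phi$. Along a subsequence, for almost every $t$, we have $(Y(t),\phi)_{L^2}\to0$ for all of them. For such $t$, every weak limit point $(q^*,u^*)$ of $Y(t)$ in $H^4$ satisfies
\[
q^*=0,\qquad u^*\in H_\sigma,\qquad \mathbb P(\varrho u^*)=m(t).
\]
By \eqref{defu}, $u^*=u^0(t)$. So $Y(t)\to(0,u^0(t))$ weakly in $H^4$, and hence strongly in $H^{4-\delta}_{\rm loc}$. Dominated convergence in $t$ gives both modes of convergence stated in the theorem.

We can now pass to the limit in the equations for $B$ and $S$, and in \eqref{slow} after applying $\mathbb P$. The right side of \eqref{slow} disappears because $q\to0$. This yields \eqref{imhd}, where $\Pi=\pi+\frac12|B^0|^2$ has $\nab\Pi\in L^\infty(0,T;L^2)$.

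Since $\p_tu^0\in H_\sigma$, the function $\Pi$ solves the Neumann problem for
\[
\dv(\varrho^{-1}\nab\Pi)=\varrho^{-1}\p_iB^0_k\,\p_kB^0_i+\nab\varrho^{-1}\cdot(B^0\cdot\nab B^0)-\p_iu^0_k\,\p_ku^0_i .
\]
The right side lies in $L^\infty(0,T;H^3)$, so $\nab\Pi\in L^\infty(0,T;H^4)$ by elliptic regularity. Therefore $(u^0,B^0,S^0)$ solves a system of the form \eqref{lin1} with a source in $L^\infty(0,T;H^4)$. Lemma \ref{weak}, applied to its derivatives of order at most four, gives $(u^0,B^0,S^0)\in C([0,T];H^4)$. The weak form of the Neumann problem shows that $\nab\Pi$ is continuous in $L^2$, and so in $H^3$ by interpolation. Thus $\nab\pi\in C([0,T];H^3)$.

Finally, let $(\tilde u,\tilde B,\tilde S)$ be the difference of two such solutions, and let $\varrho$ be the density of the first. In the $L^2$ energy identity the pressure drops out and the terms $B^0\cdot\nab$ cancel, leaving
\[
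\frac{\dd}{\dd t}\int_\Om\varrho|\tilde u|^2+|\tilde B|^2+\tilde S^2\le C\int_\Om\varrho|\tilde u|^2+|\tilde B|^2+\tilde S^2 .
\]
The limit is therefore unique, and the whole family converges.
\end{proof}

\appendix
\section{The solution for fixed Mach number}

Here $\eps$ is fixed and constants may depend on it. Write $W=(U,S)$. We use the local well-posedness theorem in the following form.

\begin{thm}[Secchi \cite{Se95,Se96}]\label{local}
For admissible data, \eqref{mhd} has a unique maximal solution, which belongs to $\mathcal C_t(H_*^8)$ for all $t$ less than some $T_*>0$. If $T_*<\infty$, then either $\|W\|_{8,*}$ is unbounded on $[0,T_*)$, or $(\eps q,S)$ leaves every compact subset of $\mathcal O$.
\end{thm}

\subsection{Justification of the energy identities}

Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. We say that $f$ \emph{vanishes weakly} on $\Sigma$ if $\iint f\psi_\delta\to0$ as $\delta\to0$ whenever
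\[
\psi_\delta=\delta^{-1}\chi'(x_d/\delta)\phi,\qquad \phi\in C_c^\infty((0,T)\times\overline\Om).
\]
For functions in $L^\infty(0,T;H^1)$ this means that the trace is zero.

\begin{lem}\label{weak}
Consider \eqref{lin1} or \eqref{lin2} with bounded Lipschitz coefficients and $u_d=B_d=0$ on $\Sigma$. Let the unknown and the source lie in $L^\infty(0,T;L^2)$, and let the equation hold in distributions. In the case of \eqref{lin2}, let $v_d$ vanish weakly on $\Sigma$. Then the unknown lies in $C([0,T];L^2)$, and the identity \eqref{id1} or \eqref{id2} holds.
\end{lem}

\begin{proof}
For \eqref{lin1}, extend the unknown and the source by zero and the coefficients as Lipschitz functions. For \eqref{lin2}, extend the $d$-th components of all vectors oddly and everything else evenly. The coefficients remain Lipschitz, and it suffices to use test functions with the same parity.

The extended equation holds in $\R^d$. To see this, multiply a test function by $\chi(|x_d|/\delta)$ and let $\delta\to0$. The error from $\dv v$ tends to zero by hypothesis. The other errors tend to zero because $u_d$, $B_d$ and the odd components of the test function are $O(x_d)$. In $\R^d$ the conclusion is Friedrichs' classical lemma on mollifiers.
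\end{proof}

We check that this covers Section \ref{uniform}. Lemma \ref{prod}(a) holds for the norms $\|\cdot\|_{m,*}$, with the same proof, and $|u_d|\le C\omega$. Hence $D_t$ maps $\mathcal C_T(H_*^k)$ into $\mathcal C_T(H_*^{k-1})$ for $1\le k\le8$. It follows that $\TT^jW\in C([0,T];H^s)$ for $j+2s\le8$. The function $XS$ is an $H^4$ function transported by an $H^4$ flow, so it is continuous in $H^4$ by Lemma \ref{weak}. Thus $\NN$ is finite and continuous. Away from $\Sigma$ the solution is $H^8$ in space and time, so the differentiated equations hold in distributions.

For the boundary conditions, let $g\in L^\infty(0,T;H_0^1)$. By Hardy's inequality, the integral of $|g|$ over the support of $\psi_\delta$ is $O(\delta^{3/2})$. The bound $\psi_\delta=O(\delta^{-1})$ survives two applications of the adjoint of $D_t$, since $|u_d|+|D_tu_d|\le Cx_d$. It also survives any number of fields $Z$. So $\TT g$, $\TT^2g$, $(\p_du_d)\TT g$ and $Z^\alpha g$ vanish weakly.

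By induction, $\TT^ju_d$ and $\TT^jB_d$ have zero trace for $j\le6$. Taking $g=\TT^6u_d$ and using $\p_iu_d=O(x_d)$ for $i<d$, we see that $\TT^7u_d$, $\TT^8u_d$ and $\xi\cdot\nab u_d$ vanish weakly.

\subsection{Continuation}

\begin{prop}\label{cont}
If $T_*$ is finite, $\|W\|_4$ is bounded and $(\eps q,S)\in K_1$ on $[0,T_*)$, then $\|W\|_{8,*}$ is bounded on $[0,T_*)$.
\end{prop}

\begin{proof}
Let $|f|_s=\sum_{i\le s}\|\p_t^if\|_{s-i}$. The equations show that $|W|_4$ is bounded, and hence so is $\|W\|_{4,*}$. Let $5\le m\le8$ and assume that $\|W\|_{m-1,*}\le C$. We shall bound $y=1+\|W\|_{m,*}$.

\textbf{Step 1: products.} Write $x=(x',x_d)$. We have $\|fg\|_0\lesssim\|f\|_1\|g\|_{1,*}$, because the two norms control $L^\infty_{x_d}L^4_{x'}$ and $L^2_{x_d}L^4_{x'}$ respectively. Consequently, for $\wt\beta+\wt\gamma\le k$,
\begin{equation}\label{tame}
\|\p_*^\beta f\,\p_*^\gamma g\|_0\lesssim\|f\|_{k,*}\big(|g|_2+\|g\|_{k-1,*}\big)+\|g\|_{k,*}\big(|f|_2+\|f\|_{k-1,*}\big).
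\end{equation}
Indeed, suppose that $\wt\beta\le\wt\gamma$. The left side is bounded by $C|f|_2\|g\|_{k,*}$ if $\wt\beta\le1$, and by $C\|f\|_{k,*}\|g\|_{k-1,*}$ otherwise. By the chain rule and induction on $k\le m$, every smooth $G$ then satisfies $\|G(W)-G(0)\|_{k,*}\le C(1+\|W\|_{k,*})$.

\textbf{Step 2: commutators.} Let $\mathcal Y=G_0\p_t+\sum_iG_i\p_i$, where the matrices $G_i$ are smooth functions of $W$ and $G_d=0$ on $\Sigma$. If $\wt\alpha\le k\le m$ and $|f|_3+\|f\|_{k-1,*}\le C$, then
\begin{equation}\label{tangcom}
\|[\p_*^\alpha,\mathcal Y]f\|_0+\|\mathcal Yf\|_{k-1,*}\le C\big(1+\|f\|_{k,*}+\|W\|_{k,*}\big).
\end{equation}
The terms with weight at most one on $G_i$ are bounded pointwise by derivatives of $f$ of weight at most $k$, because $|G_d|+|ZG_d|\le C\omega$. To the other terms apply \eqref{tame} at level $k-2$. Its two functions are a derivative of $G_i$ of weight two and a first derivative of $f$.

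Using \eqref{tangcom} twice, we get $\|D_t^2u\|_{m-2,*}\le Cy$ and $\|D_t^2u\|_{m-3,*}\le C$. Also, \eqref{sym} reads $\mathcal YU+\eps^{-1}(\dv u,\nab Q,0)=0$ for an operator $\mathcal Y$ of the above type. Hence
\begin{equation}\label{nonchar}
\|\p_d(Q,u_d)\|_{m-1,*}\le Cy,\qquad \|\p_d(Q,u_d)\|_{m-2,*}\le C .
\end{equation}

\textbf{Step 3: energy estimates.} Let $|\alpha|\le m$. The commutator of $Z^\alpha$ with $\p_d$ is a combination of operators $Z^\gamma\p_d$ with $|\gamma|<m$. By \eqref{tangcom} and \eqref{nonchar}, $Z^\alpha U$ solves \eqref{lin2} with a source bounded by $Cy$ in $L^2$.

Next let $\Theta=(\curl u,J)$. Repeat the derivation of \eqref{curlsys} with $1$ in place of $\rho_0$, which is harmless for fixed $\eps$. We obtain \eqref{lin1} for $\Theta$. Its source is a sum of smooth functions of $W$ multiplied by products of first derivatives of $W$, or by $D_t^2u$. By \eqref{tame}, the source is bounded by $Cy$ in $\|\cdot\|_{m-2,*}$. By \eqref{tangcom}, the derivatives $\p_*^\alpha\Theta$ with $\wt\alpha\le m-2$, and $\p_*^\alpha S$ with $\wt\alpha\le m$, solve systems \eqref{lin1} with sources bounded by $Cy$ in $L^2$.

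Lemma \ref{weak} now gives $z(t)^2\le C+C\int_0^ty^2$, where
\[
z=\sum_{|\alpha|\le m}\|Z^\alpha U\|_0+\|\Theta\|_{m-2,*}+\|S\|_{m,*}.
\]
The derivatives $\p_d(Q,u_d)$ are controlled by \eqref{nonchar}. Since $\dv B=0$, the other components of $\p_dU$ are linear combinations of $\Theta$ and of $\p_iU$ with $i<d$. Hence $y\le C(1+z)$, and Gr\"onwall's lemma bounds $y$.
\end{proof}

\end{document}
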